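\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bo}[1]{{\bm{#1}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\rp}{\rho_{\mathrm{priv}}}

\title{The Optimal Locality of Compression\\ with Private Random Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

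\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the tradeoff between rate and locality for the lossless compression of a memoryless source when the bits read to decode one symbol must be independent of all other symbols. With $b$ probed bits per symbol, the smallest gap to entropy is of the order of the squared distance from the source distribution to the distributions whose probabilities have $\Theta(b)$ binary digits. The same answer holds without privacy. In particular, $O(\log(1/\varepsilon))$ probes always suffice for a gap of $\varepsilon$, this is optimal for almost every source, and a fixed number of probes closes the gap entirely if and only if the source is dyadic. We also show that every stationary ergodic source can be privately compressed with constant locality at any rate above its entropy rate.
\end{abstract}

\section{Introduction}\label{sec:intro}

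A source code has locality $b$ if every symbol $X_i$ of the source sequence
\[
\bo X=(X_1,\ldots,X_n)
\]
can be recovered from a fixed set of at most $b$ codeword bits. Chandar, Tchamkerten, and Vatedka~\cite{ctv23} added the requirement that these bits disclose nothing about the other symbols. In~\cite{ctv24,ctv25} they proved that, for i.i.d.\ bits, such private codes exist at every rate above entropy. Their codes have locality $\Theta(\log n)$, and they asked whether constant locality is possible~\cite[Concluding remarks]{ctv25}.

Two other private schemes are known to approach entropy. The scheme of~\cite{jvct25} covers all memoryless sources and reads on the order of $\log n$ bits. The recent scheme of~\cite{ctv26} covers all stationary ergodic sources and reads table columns with on the order of $n^{1/3}$ entries. Neither has bounded locality.

Even without privacy, the locality needed at rate $H(P)+\varepsilon$ was not known. Mazumdar, Chandar, and Wornell~\cite{mcw15} achieve
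\[
b=O\Bigl(\frac1\varepsilon\log\frac1\varepsilon\Bigr),
\]
while their lower bound, which applies to non-dyadic sources, is only of order $\log(1/\varepsilon)$.

This paper answers the question of~\cite{ctv25} and closes this exponential gap. Let $\Delta_s$ be the distance from $P$ to the nearest distribution whose probabilities are multiples of $2^{-s}$. We show that, with or without privacy, the smallest gap to entropy at locality $b$ is
\[
\Theta\bigl(\Delta_{\Theta(b)}^2\bigr).
\]
For example, a Bernoulli$(1/3)$ source requires locality $\Theta(\log(1/\varepsilon))$. A Bernoulli$(1/4)$ source can be privately stored in $nH(1/4)+O(n^{11/12})$ bits with a locality that is an absolute constant. As far as we know, both achievability statements are new even if privacy is dropped.

The scheme replaces each small group of source symbols by a random label from which these symbols can be read privately. Labels are longer than the data, but many labels describe the same group. The encoder uses this freedom to place the vector of labels near a coset of a low-density generator-matrix code whose dimension is close to the entropy. Two difficulties arise. First, a code of bounded degree normally wastes a constant fraction of its bits, because flipping a bit sometimes leaves all decoded symbols unchanged. We design labels for which one particular flip always changes some symbol, without any decoder learning from this about the symbols of others. Second, the labels obtained in this way have only approximately the right distribution. We correct a small fraction of them, and store the corrections so that a decoder cannot tell whether its own label was corrected.

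\subsection*{Related Works}

Locally decodable source codes were introduced by Makhdoumi \emph{et al.}~\cite{mhmp13} and developed in~\cite{mcw15,tbw18}. Succinct data structures such as that of P\u{a}tra\c{s}cu~\cite{pat08} have very small redundancy, but probe memory words adaptively. Lower bounds based on the fact that a function of $b$ uniform bits has a dyadic distribution are due to Viola~\cite{vio12a} and to~\cite{mcw15}. Our converse starts from the same fact, and combines it with a bit-fixing argument from G\"o\"os \emph{et al.}~\cite{glmwz16}. For storing sets whose density is a negative power of two, Viola~\cite{vio12b} showed that $o(\log n)$ non-adaptive probes force $\Omega(\log n)$ redundant bits. Horacsek \emph{et al.}~\cite{hlsvz26} showed that, for each fixed $\varepsilon>0$, a dyadic product distribution can be sampled with constant locality from $n(H(P)+\varepsilon)$ random bits.

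Several ingredients of our scheme are borrowed. Sharing one key among many blocks is the idea of~\cite{jvct25}. Randomly permuted lookup tables, and the private addition of a sparse correction, appear in~\cite{ctv26}. Perturbing a distribution until its marginals are exactly right is the theme of~\cite{ctv25}. Adding sparse parity checks to a sparse generator matrix, so as to reach an information-theoretic limit with bounded degrees, is the principle of the compound codes of~\cite{wm09,ha10}. We store sparse vectors with the expander-based membership schemes of~\cite{bmrv02,gr17}, and hide them using the group programs of Barrington~\cite{bar89}, randomized as in~\cite{kil88,fkn94}.

\subsection*{Paper organization}

Section~\ref{sec:main} gives the definitions and results. Section~\ref{sec:scheme} describes the scheme through three propositions, from which Section~\ref{sec:ach} derives achievability. The propositions are proved in Sections~\ref{sec:labels}--\ref{sec:store}. Section~\ref{sec:conv} proves the converse, Section~\ref{sec:erg} treats sources with memory, and Section~\ref{sec:concl} lists open questions. Two auxiliary lemmas are proved in the Appendix.

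\section{Main Results}\label{sec:main}

Except in Theorem~\ref{thm:erg}, the source is i.i.d.\ with distribution $P$ on an alphabet $\cX$ of size $\kappa\ge2$, and
\[
p_*:=\min_x P(x)>0.
\]
We write $\bo X_{-i}$ for $(X_j)_{j\ne i}$, $|z|$ for Hamming weight, and $d_H$ for Hamming distance. Entropies and $\log$ are in base two, while the divergence $D(\cdot\|\cdot)$ is in nats. Total variation distance is denoted by $\|\cdot\|$, so Pinsker's inequality reads $2\|\nu-\nu'\|^2\le D(\nu\|\nu')$.

\begin{definition}[Code and locality]
A rate-$R$ code with locality $b$ consists of a randomized encoder, which maps $\bo x\in\cX^n$ to $\bo C\in\{0,1\}^{\lceil nR\rceil}$, and, for each $i\in[n]$, a fixed set $\cI_i$ of at most $b$ codeword positions and a function $f_i$. Its error probability is the probability that $f_i(\bo C_{\cI_i})\neq X_i$ for some $i$.
\end{definition}

There is no shared randomness. Any key is part of the codeword and counts toward both rate and locality.

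\begin{definition}[Privacy]\label{def:priv}
A code is \emph{private on} $\cS\subseteq\cX^n$ if, for every $i\in[n]$ and every input $\bo x\in\cS$,
\begin{enumerate}
\item[i.] $f_i(\bo C_{\cI_i})=x_i$ with probability one;
\item[ii.] the distribution of $\bo C_{\cI_i}$ depends on $\bo x$ only through $x_i$.
\end{enumerate}
We call $\Pr(\bo X\notin\cS)$ the \emph{failure probability}. The code is \emph{strongly private} if, in addition,
\begin{enumerate}
\item[iii.] $\bo C_{\cI_i}$ is independent of $\bo X_{-i}$ for every $i$, without any conditioning.
\end{enumerate}
\end{definition}

Conditions i.\ and ii.\ are those of~\cite{ctv26}. Condition ii.\ is stated in~\cite{ctv25} for all $\bo x$, but it has to be restricted to a set, as observed in~\cite{ctv26}. Indeed, if it held everywhere, a reliable code would also have small symbol error probability on a uniform input, and so could not compress. The independence property iii., also considered in~\cite{ctv25}, needs no such restriction, and our codes satisfy it exactly.

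\begin{definition}[Redundancy and dyadic distance]
Let $\rho(b)$ be the infimum of $R-H(P)$ over all $R$ for which there are rate-$R$ codes with locality $b$ and error probability tending to zero as $n\to\infty$. Define $\rp(b)$ in the same way for strongly private codes with failure probability tending to zero.

A distribution is \emph{$s$-bit} if all its probabilities are multiples of $2^{-s}$, and \emph{dyadic} if it is $s$-bit for some $s$. Let
\[
\Delta_s:=\min\{\|P-Q\| : Q\text{ is an $s$-bit distribution on }\cX\}.
\]
\end{definition}

The sequence $\Delta_s$ is nonincreasing, and rounding gives $\Delta_s\le\kappa2^{-s}$.

\begin{theorem}\label{thm:main}
For every $P$ there is an integer $A$ such that, for all $b\ge A$,
\[
\frac1A\,\Delta_{Ab}^2\;\le\;\rho(b)\;\le\;\rp(b)\;\le\;A\,\Delta_{\lfloor b/A\rfloor}^2 .
\]
\end{theorem}

Thus privacy costs at most a constant factor in locality and in redundancy, for every memoryless source.

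\begin{corollary}\label{cor}
Let $b^*(\varepsilon)$ be the least $b$ with $\rp(b)\le\varepsilon$. As $\varepsilon\to0$:
\begin{enumerate}
\item[i.] $b^*(\varepsilon)=O(\log(1/\varepsilon))$ for every $P$;
\item[ii.] $b^*(\varepsilon)=\Theta(\log(1/\varepsilon))$ for Lebesgue-almost every $P$, and whenever some $P(x)$ is algebraic but not a dyadic rational;
\item[iii.] $b^*(\varepsilon)$ is bounded if and only if $P$ is dyadic.
\end{enumerate}
The same statements hold with $\rho$ in place of $\rp$.
\end{corollary}

\begin{proof}
Part i.\ follows from $\Delta_s\le\kappa2^{-s}$. In the two cases of part ii.\ we have $\Delta_s\ge2^{-O(s)}$, by the Borel--Cantelli lemma and by Liouville's inequality respectively. Finally, $\Delta_s=0$ for some $s$ exactly when $P$ is dyadic.
\end{proof}

Theorem~\ref{thm:main} follows from the next two results. The first says that the cross entropy
\[
H(P,Q):=\sum_xP(x)\log\frac1{Q(x)}
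\]
is privately achievable with a locality proportional to the number of digits of $Q$.

\begin{theorem}[Achievability]\label{thm:ach}
For every $P$ there is a constant $A_1$ with the following property. Let $Q$ be an $s$-bit distribution with $\min_xQ(x)\ge p_*/2$, let $n\ge A_1$, and let $T$ be an integer with $2\le T\le n^{1/12}$. Then there is a strongly private code with
\[
\text{locality}\le A_1s,\qquad
\text{rate}\le H(P,Q)+\frac{A_1s}{T},\qquad
\text{failure probability}\le\exp\Bigl(-\frac{n}{A_1T^{11}}\Bigr).
\]
\end{theorem}

At a fixed rate above entropy the failure probability is therefore exponentially small. With $T=\lfloor n^{1/12}\rfloor$, a dyadic source is stored in $nH(P)+O(n^{11/12})$ bits with constant locality. With the locality $O(\log n)$ of~\cite{ctv25}, any source is stored in $nH(P)+O(n^{11/12}\log n)$ bits.

\begin{theorem}[Converse]\label{thm:conv}
For every $P$ and every $b\ge1$,
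\[
\rho(b)\ge\min\bigl\{\Delta_b^2/100,\ 2^{-152b}\bigr\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:conv}, because $\Delta_{76b}\le\min\{\Delta_b,\kappa2^{-76b}\}$. For the upper bound, fix $s'$ with $\kappa2^{-s'}\le p_*/2$. Given $s\ge1$, let $Q$ be an $(s+s')$-bit distribution nearest to $P$. Then $\min_xQ(x)\ge p_*/2$ and
\[
(\ln2)\bigl(H(P,Q)-H(P)\bigr)=D(P\|Q)\le\sum_x\frac{(P(x)-Q(x))^2}{Q(x)}\le\frac{8}{p_*}\Delta_s^2 .
\]
Theorem~\ref{thm:ach} with $T\to\infty$ approaches the rate $H(P,Q)$ with locality $A_1(s+s')=O(s)$.
\end{proof}

The same tools add constant locality to the achievability result of~\cite{ctv26} for sources with memory.

\begin{theorem}\label{thm:erg}
Consider a stationary ergodic source on a finite alphabet, with entropy rate $\bar H$. For every $R>\bar H$ there is a constant $b$ such that, for all large $n$, some rate-$R$ code with locality $b$ is private on a set $\cS_n$, where $\Pr(\bo X\in\cS_n)\to1$.
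\end{theorem}

\section{Compression scheme}\label{sec:scheme}

We arrange the source in $T$ \emph{rows}. Each row has $N$ \emph{groups}, and each group has $k$ symbols. The encoder assigns an $r$-bit \emph{label} to every group and then stores the $T\times N$ array of labels. This section states the three facts that make this possible.

\subsection{Labels}

A label is turned into $k$ symbols by a map $G_\pi$, where the key $\pi$ is common to all groups. The decoder of the $a$-th symbol of a group sees only a part $\col_a(\pi)$ of the key and only the coordinates $L_a$ of the label.

\begin{proposition}[Labels]\label{prop:labels}
There are integers $k,r_0\ge1$ and a finite set $\Pi$, depending only on $P$, with the following property. Let $Q$ be an $s$-bit distribution with $\min_xQ(x)\ge p_*/2$, and let $r=r_0+ks$. There exist maps $G_\pi:\F^r\to\cX^k$ for $\pi\in\Pi$, a vector $v^\star\in\F^r$, and, for each $a\in[k]$, a set $L_a\subseteq[r]$ and bit strings $\col_a(\pi)$ of a length depending only on $P$, such that:
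\begin{enumerate}
\item[i.] for every $\pi$, if $y$ is uniform then $G_\pi(y)$ has distribution $Q^k$;
\item[ii.] $G_\pi(y+v^\star)\ne G_\pi(y)$ for all $\pi$ and $y$;
\item[iii.] the pair $(\col_a(\pi),y_{L_a})$ determines the $a$-th symbol of $G_\pi(y)$. If $(\pi,y)$ is uniform, the distribution of this pair given $G_\pi(y)=(x_1,\ldots,x_k)$ depends only on $x_a$.
\end{enumerate}
\end{proposition}

\subsection{Sparse linear map}

The valid labelings of a row form a product set. The next proposition says that the translates of such a set by a sparse linear code cover the space almost evenly, as soon as counting allows it. No rate is lost at bounded degree, thanks to property ii.\ above. For a distribution $\nu$ on $(\F^r)^N$, let
\[
\chi(\nu):=2^{rN}\sum_t\nu(t)^2 .
\]
By Jensen's inequality, the divergence of $\nu$ from the uniform distribution is at most $\ln\chi(\nu)$.

\begin{proposition}[Sparse covering]\label{prop:cover}
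For all $\mu\ge1$ and $\alpha_0>0$ there is $r_1$ such that the following holds whenever $r\ge r_1$, $N\le m\le\mu N$, and $v^\star\in\F^r$. There is a random linear map
\[
M=(M_1,\ldots,M_N):\F^m\to(\F^r)^N,
\]
in which each $M_i$ depends on at most $3r+\lceil16\mu\rceil$ coordinates, with the following property. Let $\cA_1,\ldots,\cA_N\subseteq\F^r$ have densities $\alpha_i=2^{-r}|\cA_i|$, and suppose that
\[
\alpha_i\ge\alpha_0,\qquad \cA_i\cap(\cA_i+v^\star)=\emptyset\quad(i\in[N]),\qquad\prod_{i}\alpha_i\ge2^{-m}.
\]
Let $\nu_M$ be the distribution of $Y+Mc$, where $Y$ and $c$ are independent and uniform on $\prod_i\cA_i$ and $\F^m$. Then
\[
\E_M\,\chi(\nu_M)\le m+1 .
\]
\end{proposition}

\subsection{Private storage}

Fix a linear map $M:\F^m\to(\F^r)^N$. Let $\cR_K$ be the set of arrays $y=(y^1,\ldots,y^T)$, with rows $y^\tau\in(\F^r)^N$, for which there are $t\in(\F^r)^N$ and $c^1,\ldots,c^T\in\F^m$ satisfying
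\begin{equation}\label{eq:RK}
d_H(y^\tau,Mc^\tau+t)\le K\qquad\text{for all }\tau\in[T].
\end{equation}
Here $d_H$ counts differing labels. The shift $t$ is the same for all rows, so it is paid for only once.

\begin{proposition}[Private storage]\label{prop:store}
There is an absolute constant $A_0$ such that the following holds for every integer $K\ge1$. If each $M_i$ depends on at most $b_0$ coordinates, the arrays $y\in\cR_K$ have a randomized encoding of length at most
\[
Tm+A_0r\bigl(T\sqrt{NK}+N\bigr)
\]
with the following property. For each $\tau\in[T]$, $i\in[N]$, and $L\subseteq[r]$, there is a fixed set of at most $b_0+A_0r$ positions whose contents determine $(y^\tau_i)_L$, and whose joint distribution depends on $y$ only through $(y^\tau_i)_L$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

Implied constants in this section depend only on $P$, and $n$ is assumed large in terms of $P$. Take $k$ from Proposition~\ref{prop:labels} and set
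\[
\alpha_0=(p_*/2)^k,\qquad\mu=k\log(2/p_*)+k+1 .
\]
An $s$-bit distribution is also $(s+1)$-bit. After increasing $s$ by a constant, we may therefore assume that $r=r_0+ks$ is at least the constant $r_1$ of Proposition~\ref{prop:cover}. Let
\[
N=\Bigl\lfloor\frac n{kT}\Bigr\rfloor,\qquad
m=\Bigl\lceil kN\Bigl(H(P,Q)+\frac1T\Bigr)\Bigr\rceil,\qquad
K=\Bigl\lceil\frac N{T^2}\Bigr\rceil .
\]
Fewer than $kT$ symbols do not fit in the array. We store them uncompressed, which is private and costs $O(T)$ bits, and we disregard them from now on.

By Proposition~\ref{prop:labels}, every set $G_\pi^{-1}(g)$, $g\in\cX^k$, has density $Q^k(g)\ge\alpha_0$ and is disjoint from its translate by $v^\star$. In particular $Q^k(g)\le1/2$, so $kH(P,Q)\ge1$. Hence $N\le m\le\mu N$.

\subsection{Choice of the linear map}

For a row $\bo g=(g_1,\ldots,g_N)\in(\cX^k)^N$, let $\nu_{M,\pi,\bo g}$ be the distribution $\nu_M$ of Proposition~\ref{prop:cover} for the sets $\cA_i=G_\pi^{-1}(g_i)$. Define
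\[
\cG:=\bigl\{\bo g:\ \ln\chi(\nu_{M,\pi,\bo g})\le N/T^{10}\text{ for all }\pi\in\Pi\bigr\}.
\]
By Hoeffding's inequality, a source row violates $\prod_iQ^k(g_i)\ge2^{-m}$ with probability $e^{-\Omega(N/T^2)}$. For any other row, Proposition~\ref{prop:cover} and Markov's inequality give
\[
\Pr\nolimits_M(\bo g\notin\cG)\le|\Pi|(m+1)e^{-N/T^{10}}.
\]
We fix an $M$ for which the probability that a source row lies outside $\cG$ is at most the sum of these two bounds. Let $\cS:=\cG^T$. Since $N/T^{10}=\Omega(n/T^{11})$ and $n/T^{11}\ge n^{1/12}$, polynomial factors are negligible and
\begin{equation}\label{eq:fail}
\delta:=\Pr(\bo X\notin\cS)\le e^{-\Omega(n/T^{11})}.
\end{equation}

\subsection{From approximate to exact marginals}

We use Marton's transportation inequality~\cite{mar96}: if $\nu'$ is a product distribution on $N$ coordinates and $\nu$ is arbitrary, then $\nu$ and $\nu'$ have a coupling in which the expected Hamming distance is at most $\sqrt{ND(\nu\|\nu')/2}$. We also use the following observation.

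\begin{lemma}[Repairing marginals]\label{lem:repair}
Let $(Y_1,\ldots,Y_h)$ be a random vector, let $j\in[h]$, and let $\lambda_1,\ldots,\lambda_h$ be distributions with $\lambda_i\ge(1-j/h)P_{Y_i}$ pointwise. By changing at most $j$ coordinates, one can obtain a random vector with marginals exactly $\lambda_1,\ldots,\lambda_h$.
\end{lemma}

\begin{proof}
Independently choose a uniform $j$-element subset of $[h]$. Redraw each coordinate $i$ in this subset from the distribution $(h/j)\bigl(\lambda_i-(1-j/h)P_{Y_i}\bigr)$.
\end{proof}

Let $\cS^+$ be the set of sequences within Hamming distance $K$ of $\cS$. Write $x^\tau_i\in\cX^k$ for the $i$-th group of the $\tau$-th row of $\bo x$.

\begin{lemma}\label{lem:exact}
For every $\bo x\in\cS^+$ and $\pi\in\Pi$, there is a random array $Y$ that always lies in $\cR_{3K}$ and in which each label $Y_i^\tau$ is uniform on $G_\pi^{-1}(x_i^\tau)$.
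\end{lemma}

\begin{proof}
Suppose first that $\bo x\in\cS$. For each $\tau$, let $Y^\tau$ and $c^\tau$ be independent and uniform on $\prod_iG_\pi^{-1}(x_i^\tau)$ and $\F^m$. By the definition of $\cG$, the divergence of $Y^\tau+Mc^\tau$ from the uniform distribution is at most $N/T^{10}$. By Marton's inequality, $(Y^\tau,c^\tau)$ can be coupled with a uniform $t\in(\F^r)^N$ so that
\[
\E\,d_H(Y^\tau,Mc^\tau+t)\le N/T^5 .
\]
We realize the $T$ couplings with the same $t$, by first drawing $t$ and then drawing each $(Y^\tau,c^\tau)$ from its conditional distribution given $t$.

By Markov's inequality and a union bound, \eqref{eq:RK} fails with probability at most $T\cdot T^{-3}\le K/N$. Condition on~\eqref{eq:RK}. The array now lies in $\cR_K$. The conditional distribution of each label, multiplied by $1-K/N$, is pointwise at most its original distribution. Applying Lemma~\ref{lem:repair} to each row with $j=K$ restores the original marginals and gives an array in $\cR_{2K}$.

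For $\bo x\in\cS^+$, construct this array for a nearest sequence of $\cS$. Then redraw, uniformly from $G_\pi^{-1}(x_i^\tau)$, the labels of the at most $K$ groups in which the two sequences differ.
\end{proof}

\subsection{A code that is private on $\cS^+$}

Given $\bo x\in\cS^+$, the encoder draws $\pi$ uniformly from $\Pi$ and draws $Y$ as in Lemma~\ref{lem:exact}. It stores $Y$ by Proposition~\ref{prop:store}, using fresh randomness, and appends $\col_1(\pi),\ldots,\col_k(\pi)$. Since $K\le2N/T^2$, the length is
\[
Tm+O\bigl(rT\sqrt{NK}+rN\bigr)\le nH(P,Q)+O(sn/T).
\]
The decoder of the $a$-th symbol of $x_i^\tau$ reads $\col_a(\pi)$ and the positions that determine $(Y_i^\tau)_{L_a}$. These are $O(r)=O(s)$ bits, and they determine the symbol.

The size of $G_\pi^{-1}(x_i^\tau)$ does not depend on $\pi$. Hence $(\pi,Y_i^\tau)$ is distributed as a uniform pair $(\pi,y)$ conditioned on $G_\pi(y)=x_i^\tau$. By Proposition~\ref{prop:labels}, the distribution of $(\col_a(\pi),(Y_i^\tau)_{L_a})$ depends only on the decoded symbol. By Proposition~\ref{prop:store}, given $(\pi,Y)$, the distribution of the other bits read depends only on $(Y_i^\tau)_{L_a}$. The code is therefore private on $\cS^+$.

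\subsection{From privacy to strong privacy}

It remains to encode atypical sequences without creating any dependence. We do this by gradually replacing the input with a fresh sample as it moves away from $\cS$.

\begin{lemma}\label{lem:strong}
Let $\cS\subseteq\cX^n$ have probability $1-\delta>0$. There is a random map $\bo x\mapsto\tilde{\bo X}$ such that $\tilde{\bo X}=\bo x$ for $\bo x\in\cS$, the sequence $\tilde{\bo X}$ is always within distance $\delta n+3\sqrt n/p_*$ of $\cS$, and, on input $\bo X$, each $\tilde X_i$ is independent of $\bo X_{-i}$.
\end{lemma}

\begin{proof}
Let $W=\lceil\sqrt n\rceil$. Let $d_i$ be the distance from $\bo x$ to $\cS$ when coordinate $i$ is not counted. It depends only on $\bo x_{-i}$, and it equals $d_H(\bo x,\cS)$ or $d_H(\bo x,\cS)-1$. Set
\[
\theta_i=\max\{0,1-d_i/W\},\qquad\theta=\max_i\theta_i,\qquad
\lambda_i=\theta_i\mathbf 1_{x_i}+(1-\theta_i)P,
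\]
where $\mathbf 1_{x_i}$ is the point mass at $x_i$. For fixed $\bo x_{-i}$, the average of $\lambda_i$ over $x_i\sim P$ equals $P$. It therefore suffices to give $\tilde{\bo X}$ the marginals $\lambda_i$. For $\bo x\in\cS$ all $\theta_i$ equal one, and we take $\tilde{\bo X}=\bo x$.

Otherwise, let $\bo Y$ equal $\bo x$ with probability $\theta$, and a sample of $P^n$ conditioned on $\cS$ with probability $1-\theta$. If $\theta>0$ then $d_H(\bo x,\cS)\le W$, so $\bo Y$ is always within distance $W$ of $\cS$. Let $\lambda_i'=\theta\mathbf 1_{x_i}+(1-\theta)P$. Then $\lambda_i'\ge(1-\delta)P_{Y_i}$. Since $0\le\theta-\theta_i\le1/W$ and $\lambda_i'(x_i)\ge p_*$,
\[
\lambda_i-\lambda_i'=(\theta-\theta_i)(P-\mathbf 1_{x_i})\ge-\frac{\lambda_i'}{Wp_*}.
\]
Thus Lemma~\ref{lem:repair} applies to $\bo Y$ with $j=\min\{n,\lceil\delta n+n/(Wp_*)\rceil\}$. Finally, $W+j\le\delta n+3\sqrt n/p_*$.
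\end{proof}

In our case $K=\Omega(n^{3/4})$, and $\delta n\le1$ by~\eqref{eq:fail}. So $\tilde{\bo X}$ always lies in $\cS^+$. The final encoder applies the code of the previous subsection to $\tilde{\bo X}$. This code is private on $\cS$. Given $(\bo X,\tilde{\bo X})$, the distribution of $\bo C_{\cI_i}$ depends only on $\tilde X_i$, which is independent of $\bo X_{-i}$. Hence $\bo C_{\cI_i}$ is independent of $\bo X_{-i}$. Together with~\eqref{eq:fail}, this proves Theorem~\ref{thm:ach}.\hfill$\square$

\section{Proof of Proposition~\ref{prop:labels}}\label{sec:labels}

Each symbol is generated from a coarse part of constant size and a fine part of $s$ bits. Only the coarse parts go through a lookup table, which is why the table does not grow with $s$.

\medskip
\noindent\textbf{Step 1: coarse and fine parts.}
Identify $\cX$ with $\mathbb Z_\kappa$. Fix $s_0$ with $2^{s_0}p_*/2\ge\kappa+2$, and let $\cW=\F^{s_0}$. We construct functions $\phi_w:\F^s\to\cX$, $w\in\cW$, such that
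\begin{itemize}
\item $\phi_w(\ell)$ has distribution $Q$ when $(w,\ell)$ is uniform;
\item for every $w$ there is $w'$ with $\phi_{w'}=\phi_w+1$.
\end{itemize}
Write down a word of length $2^{s_0+s}$ in which each letter $x$ fills one run of length $2^{s_0+s}Q(x)$. Cut it into $2^{s_0}$ pieces of length $2^s$, and regard each piece as a function on $\F^s$. At most $\kappa-1$ pieces are nonconstant, and each letter has at least $\kappa$ constant pieces. For each of these nonconstant pieces $\phi$, take one constant piece of every letter and replace these $\kappa$ pieces by $\phi,\phi+1,\ldots,\phi+\kappa-1$. This preserves the letter frequencies and leaves at least one constant piece of every letter. Both properties follow.

Say that $w$ and $w'$ \emph{clash} if $\phi_w(\ell)\ne\phi_{w'}(\ell)$ for all $\ell$. This relation is symmetric, and every $w$ clashes with some $w'$.

\medskip
\noindent\textbf{Step 2: a permutation that always changes a symbol.}
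Let $k_0=|\cW|$ and $\cU=\cW^{k_0}$. Two elements of $\cU$ clash if they clash in some coordinate. Each element clashes with a fraction at least $1-(1-1/k_0)^{k_0}\ge1/2$ of $\cU$. By Hall's theorem, a balanced bipartite graph in which every vertex is adjacent to at least half of the other side has a perfect matching. Hence there is a permutation $\Lambda$ of $\cU$ such that every $u$ clashes with $\Lambda(u)$.

\medskip
\noindent\textbf{Step 3: hiding the guaranteed change.}
A coordinate of $\Lambda(u)$ may carry information about the other coordinates of $u$. We therefore use $|\cU|$ copies of Step~2 and guarantee a clash in only one of them. Let
\[
k=k_0|\cU|,\qquad\cZ=\cU^{\,\cU}\times\cU .
\]
For $\zeta=((u_j)_{j\in\cU},j^\star)\in\cZ$, define two elements of $\cU^{\,\cU}=\cW^k$ by
\[
W^0(\zeta)=(u_j)_{j\in\cU},\qquad W^1(\zeta)=\bigl(\Lambda(u_j)+j+j^\star\bigr)_{j\in\cU},
\]
where addition is in the binary vector space $\cU$. Write $W^h_a\in\cW$, $a\in[k]$, for their coordinates. The parts indexed by $j=j^\star$ are $u_j$ and $\Lambda(u_j)$. Therefore
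\begin{equation}\label{eq:clash}
\text{for every $\zeta$ there is $a\in[k]$ such that $W_a^0(\zeta)$ and $W_a^1(\zeta)$ clash.}
\end{equation}
For each $h\in\{0,1\}$, the map $\zeta\mapsto(W^h,j^\star)$ is a bijection of $\cZ$. Once $W^h$ is fixed, the $j$-th part of $W^{1-h}$ is a bijective function of $j^\star$, for every $j$. Therefore, for uniform $\zeta$ and all $h$ and $a$,
\begin{equation}\label{eq:indep}
(W^h,W^{1-h}_a)\text{ is uniform on }\cW^k\times\cW .
\end{equation}

\medskip
\noindent\textbf{Step 4: the maps $G_\pi$.}
Let $\Pi$ be the set of permutations of $\cZ$, and let $r_0=1+\log|\cZ|$. Write a label as
\[
y=(h,z,\ell_1,\ldots,\ell_k)\in\F\times\cZ\times(\F^s)^k .
\]
The $a$-th symbol of $G_\pi(y)$ is defined as $\phi_w(\ell_a)$, where $w=W_a^h(\pi(z))$. Let $v^\star$ be the unit vector in the coordinate $h$, let $L_a$ consist of the coordinates of $(h,z,\ell_a)$, and let
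\[
\col_a(\pi)=\bigl(W_a^0(\pi(z')),W_a^1(\pi(z'))\bigr)_{z'\in\cZ}.
\]
Property i.\ follows from~\eqref{eq:indep} and Step~1, and property ii.\ from~\eqref{eq:clash}. The pair $(\col_a(\pi),y_{L_a})$ clearly determines the $a$-th symbol.

Now let $(\pi,y)$ be uniform and put $\zeta=\pi(z)$. Then $\zeta,h,z,\ell_1,\ldots,\ell_k$ are independent and uniform. Condition on $(\zeta,h,\ell_1,\ldots,\ell_k)$, which determines $G_\pi(y)$. The index $z$ is still uniform. Given $z$, the list $\col_a(\pi)$ is a uniformly random ordering of a fixed multiset, subject to having the entry $(W_a^0(\zeta),W_a^1(\zeta))$ at position $z$. So the conditional distribution of $(\col_a(\pi),y_{L_a})$ depends only on
\[
V=(h,\ W_a^h,\ W_a^{1-h},\ \ell_a).
\]
By~\eqref{eq:indep}, $V$ is independent of $(W_{a'}^h,\ell_{a'})_{a'\ne a}$, which determines the other $k-1$ symbols. Hence $(\col_a(\pi),y_{L_a})$ is independent of these symbols. Since it also determines the $a$-th symbol, property iii.\ follows.\hfill$\square$

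\section{Proof of Proposition~\ref{prop:cover}}\label{sec:cover}

\subsection{The ensemble}

The map $M$ has a fixed part, which handles differences of very low weight, and a random part, which handles all others.

\begin{lemma}\label{lem:check}
Let $N\le m\le\mu N$ and $\gamma=2^{-22}\mu^{-2}$. There is a matrix $B\in\F^{N\times m}$, with rows of weight at most $\lceil16\mu\rceil$, such that $|Bz|\ge4|z|$ whenever $|z|\le\gamma m$.
\end{lemma}

\begin{proof}
If $\gamma m<1$, take $B=0$. Otherwise apply Lemma~\ref{lem:exp} (see Appendix) with $n_1=m$ and $K=\lfloor\gamma m\rfloor$. The graph has $8m$ edges and at most $\lceil N/4\rceil\le N/2$ right vertices. Split the edges at each right vertex into as few bundles of size at most $\lceil16\mu\rceil$ as possible. There are at most $N/2+8m/(16\mu)\le N$ bundles. Each bundle defines a row of $B$, namely the sum of the unit vectors of the left endpoints of its edges. Any remaining rows are zero.

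Let $0<|z|\le\gamma m$. The $8|z|$ edges leaving the support of $z$ reach more than $6|z|$ right vertices. So more than $4|z|$ right vertices receive exactly one of these edges. The bundle containing such an edge gives a nonzero entry of $Bz$.
\end{proof}

Let $\mathbf e_1,\ldots,\mathbf e_r$ be the standard basis of $\F^r$. Independently for each $i\in[N]$, draw $3r$ positions $j_l,j_l',j_l''\in[m]$ and $r$ vectors $v_l\in\F^r$, all independent and uniform, and set
\[
M_ic=(Bc)_i\,v^\star+\sum_{l=1}^r(c_{j_l}+c_{j_l'})\,\mathbf e_l+\sum_{l=1}^rc_{j_l''}\,v_l .
\]
Choose $w_0\in(0,1)$ with $\mu w_0\ln(e/w_0)\le1/4$. Then choose $r_1$ so that every $r\ge r_1$ satisfies
\begin{equation}\label{eq:r1}
r\ge15,\qquad r^{-2}\le\min\{\gamma,w_0\},\qquad\mu\ln(er^2)\le r/4,\qquad(1-w_0)^r\le\alpha_0/2 .
\end{equation}

\subsection{The second moment}

Let $Y'$ be an independent copy of $Y$, and define
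\[
R_i(v):=2^r\Pr(Y_i+Y_i'=v)=\sum_{\xi\in\F^r}\bigl(\E(-1)^{\xi\cdot Y_i}\bigr)^2(-1)^{\xi\cdot v}.
\]
Then $0\le R_i(v)\le R_i(0)=1/\alpha_i$. The disjointness assumption gives $R_i(v^\star)=0$ and $\alpha_i\le1/2$. The quantity $2^{-rN}\chi(\nu_M)$ is the probability that two independent copies of $Y+Mc$ coincide. Since the $M_i$ are independent,
\[
\E_M\chi(\nu_M)=\sum_{j=0}^mF_j,\qquad
F_j:=2^{-m}\sum_{z\in\F^m:\,|z|=j}\ \prod_{i=1}^N\E\,R_i(M_iz).
\]
We show that $F_j\le1$ for every $j$.

Let $|z|=j=wm$. For $\xi\ne0$,
\[
\bigl|\E(-1)^{\xi\cdot M_iz}\bigr|=(1-2w)^{2|\xi|}(1-w)^r\le\theta:=(1-2w)^2(1-w)^r .
\]
The Fourier coefficients of $R_i$ at $\xi\neq0$ are nonnegative and sum to $1/\alpha_i-1$. Hence
\begin{equation}\label{eq:ER}
\E\,R_i(M_iz)\le1+\theta\,(1/\alpha_i-1).
\end{equation}
In the first three cases below we use the assumption $2^{-m}\prod_i\alpha_i^{-1}\le1$.

\medskip
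\noindent\textbf{Case $w=0$.} Here $F_0=2^{-m}\prod_i\alpha_i^{-1}\le1$.

\medskip
\noindent\textbf{Case $0<w\le r^{-2}$.}
By Lemma~\ref{lem:check}, we can select $4j$ indices $i$ with $(Bz)_i=1$. For such an index, $M_iz=v^\star$ unless one of the $3r$ random positions falls in the support of $z$. So $\E R_i(M_iz)\le3rw/\alpha_i$. Bounding every other factor by $1/\alpha_i$ and using $\binom mj\le(e/w)^j$, we get
\[
F_j\le(e/w)^j(3rw)^{4j}=(81e\,r^4w^3)^j\le(81e/r^2)^j\le1 .
\]

\medskip
\noindent\textbf{Case $r^{-2}<w\le w_0$.}
By~\eqref{eq:ER} and $\alpha_i\le1/2$,
\[
\alpha_i\,\E R_i(M_iz)\le\frac{1+\theta}2\le e^{-(1-\theta)/2}.
\]
Moreover, $1-\theta\ge1-e^{-rw}\ge\frac12\min\{rw,1\}$. Thus
\[
\frac1N\ln F_j\le\mu w\ln(e/w)-\frac14\min\{rw,1\}.
\]
The first term is at most $1/4$ by the choice of $w_0$, and at most $rw/4$ by~\eqref{eq:r1}. So $F_j\le1$.

\medskip
\noindent\textbf{Case $w>w_0$.}
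Hoeffding's inequality gives $2^{-m}\binom mj\le e^{-m(1-2w)^2/2}$. By~\eqref{eq:ER} and~\eqref{eq:r1},
\[
\prod_i\E R_i(M_iz)\le e^{N\theta/\alpha_0}\le e^{N(1-2w)^2/2}.
\]
Since $N\le m$, again $F_j\le1$. This completes the proof.\hfill$\square$

\section{Proof of Proposition~\ref{prop:store}}\label{sec:store}

\subsection{Sparse vectors with eight probes}

Take $\Gamma:[N]\times[8]\to[N']$ from Lemma~\ref{lem:exp}, where $N'=\lceil2^9\sqrt{NK}\rceil$. Let $\Phi:\{0,1\}^8\to\{0,1\}$ equal one when at least four of its inputs are one. The next lemma is a version of the membership schemes of~\cite{bmrv02,gr17}.

\begin{lemma}\label{lem:sparse}
For every $z\in\{0,1\}^N$ with $|z|\le K$ there is $u\in\{0,1\}^{N'}$ such that $z_i=\Phi(u_{\Gamma(i,1)},\ldots,u_{\Gamma(i,8)})$ for all $i\in[N]$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $z$, which we may assume nonempty. Starting from $S$, repeatedly add a new index that has at least four edges into the neighborhood of the current set. Each addition creates at most four new neighbors. If the set reached size $2|S|$, it would have at most $8|S|+4|S|=6\cdot2|S|$ neighbors, contradicting expansion. So the process stops at a set $\bar S$ with $|\bar S|<2K$.

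By expansion and Hall's theorem, we can assign to the elements of $\bar S$ pairwise disjoint sets of six neighbors each. Let $u$ equal one on the vertices assigned to elements of $S$, and zero elsewhere. An index in $S$ reads at least six ones, an index in $\bar S\setminus S$ at most two, and an index outside $\bar S$ at most three.
\end{proof}

We next write $\Phi$ as a product in the symmetric group $S_5$. Barrington's theorem~\cite{bar89} gives, for any Boolean function $\Phi$ on eight bits and any $5$-cycle $\omega$, an integer $J$, indices $\iota_1,\ldots,\iota_J\in[8]$, and maps $g_1,\ldots,g_J:\{0,1\}\to S_5$ such that
\begin{equation}\label{eq:bar}
g_1(a_{\iota_1})\,g_2(a_{\iota_2})\cdots g_J(a_{\iota_J})=\omega^{\Phi(a)}\qquad\text{for all }a\in\{0,1\}^8 .
\end{equation}
Every even permutation is a product of $5$-cycles. By concatenating programs, we may thus assume that~\eqref{eq:bar} holds with $\omega=(1\,2)(3\,4)$, which has order two. The length $J$ is an absolute constant.

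\subsection{Encoding}

Given $y\in\cR_K$, fix $t,c^1,\ldots,c^T$ as in~\eqref{eq:RK}, and let
\[
z^\tau=y^\tau+Mc^\tau+t .
\]
For each $\tau\in[T]$ and $l\in[r]$, the vector $(z^\tau_{i,l})_{i\in[N]}$ has weight at most $K$. Let $u^{\tau,l}$ represent it as in Lemma~\ref{lem:sparse}.

Draw independent uniform masks $\sigma\in\F^m$ and $\alpha_{l,q,j},\beta_{l,q,j}\in S_5$, for $l\in[r]$, $q\in[J]$, and $j\in[N']$. All rows use the same masks. The encoding has three parts.
\begin{enumerate}
\item For each $\tau$, the vector $\hat c^\tau=c^\tau+\sigma$.
\item For each $(\tau,l,q,j)$, the permutation
\[
\hat g^\tau_{l,q,j}=\alpha_{l,q,j}\;g_q(u^{\tau,l}_j)\;\beta_{l,q,j}.
\]
\item For each $(i,l)$, a list of $J+1$ permutations. With $j_q=\Gamma(i,\iota_q)$, $\alpha_q=\alpha_{l,q,j_q}$, and $\beta_q=\beta_{l,q,j_q}$, these are
\[
h_0=\alpha_1^{-1},\qquad h_q=\beta_q^{-1}\alpha_{q+1}^{-1}\quad(1\le q<J),\qquad h_J=\beta_J^{-1}\,\omega^{(M\sigma+t)_{i,l}} .
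\]
\end{enumerate}
The third part does not depend on $\tau$ and is stored once. At seven bits per permutation, the length is $Tm+7JrTN'+7(J+1)rN$, as required.

\subsection{Decoding and privacy}

For $(\tau,i,L)$, the decoder reads the at most $b_0$ coordinates of $\hat c^\tau$ on which $M_i$ depends. For each $l\in L$ it also reads the tuple
\begin{equation}\label{eq:tuple}
(h_0,\hat g_1,h_1,\ldots,\hat g_J,h_J),\qquad\text{where }\hat g_q=\hat g^\tau_{l,q,j_q}.
\end{equation}
In the product of this tuple, the masks $\alpha_q$ and $\beta_q$ cancel. By~\eqref{eq:bar}, the product equals
\begin{equation}\label{eq:prod}
\omega^{(z^\tau+M\sigma+t)_{i,l}}=\omega^{(y^\tau_i+M_i\hat c^\tau)_l}.
\end{equation}
The decoder knows $M_i\hat c^\tau$, so it recovers $y^\tau_{i,l}$.

For privacy, note that $\hat c^\tau$ is uniform, and condition on it. The first $2J$ entries of~\eqref{eq:tuple} determine $\alpha_1,\beta_1,\ldots,\alpha_J,\beta_J$ one after another. They are thus a bijective function of these masks, and so are uniform on $S_5^{2J}$. The last entry is then fixed by~\eqref{eq:prod}. Different values of $l$ use independent masks. Hence, given $\hat c^\tau$, the tuples are independent, and each is uniform among the tuples with product~\eqref{eq:prod}. This description involves $y$ only through $(y_i^\tau)_L$.\hfill$\square$

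\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

Write $\Delta=\Delta_b$. Since $\rho(b)\ge0$, we may assume $\Delta>0$. Let $Q$ be a $b$-bit distribution nearest to $P$. Choose $E\subseteq\cX$ with $P(E)-Q(E)=\Delta$, and set
\[
\psi(x)=\mathbf 1\{x\in E\}-Q(E).
\]
Then $|\psi|\le1$, and $\psi$ has mean $0$ under $Q$ and mean $\Delta$ under $P$.

\subsection{Making the codeword locally uniform}

Fix $\varepsilon>\rho(b)$ and $\eta\in(0,1)$. Take codes with locality $b$, vanishing error probability, and a fixed rate below $H(P)+\varepsilon$. Let $n$ be large, let $m$ be the codeword length, and let $f=(f_1,\ldots,f_n)$. By the law of large numbers, the set of sequences $\bo x$ in the range of $f$ that satisfy
\begin{equation}\label{eq:typ}
P^n(\bo x)\le2^{\varepsilon n-m-1}\qquad\text{and}\qquad\sum_i\psi(x_i)\ge0.99\,\Delta n
\end{equation}
has probability at least $1/2$. Draw $\bo X$ from $P^n$ conditioned on this set, and let $\bo C$ be a fixed preimage of $\bo X$ under $f$. No value of $\bo C$ has probability above $2^{\varepsilon n-m}$.

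Following~\cite{glmwz16}, take a largest set $F\subseteq[m]$, possibly empty, for which some $v$ satisfies
\[
\Pr(\bo C_F=v)\ge2^{-(1-\eta)|F|}.
\]
The left side is at most $2^{\varepsilon n-|F|}$, so $|F|\le\varepsilon n/\eta$. From now on, $\bo C$ and $\bo X=f(\bo C)$ are conditioned on $\bo C_F=v$. Call the positions outside $F$ \emph{free}. Let $\bo U$ equal $v$ on $F$ and be uniform on the free positions. Then
\begin{align}
\Pr(\bo C=\bo c)&\le2^{\varepsilon n}\Pr(\bo U=\bo c)&&\text{for all }\bo c,\label{eq:c1}\\
\|P_{\bo C_S}-P_{\bo U_S}\|&\le\eta|S|&&\text{for all sets $S$ of free positions},\label{eq:c2}\\
D(P_{\bo X}\|P^n)&\le\varepsilon n/\eta .\label{eq:c3}
\end{align}
Inequality~\eqref{eq:c1} holds because the conditioning event has probability at least $2^{-|F|}$. For~\eqref{eq:c2}, the maximality of $F$ implies that no value of $\bo C_S$ has probability above $2^{-(1-\eta)|S|}$, so the distance is at most $1-2^{-\eta|S|}$. For~\eqref{eq:c3}, the divergence is at most $(|F|+1)\ln2$, and $n$ is large.

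Divergence from a product distribution is superadditive over disjoint sets of coordinates. Hence~\eqref{eq:c3} and Pinsker's inequality give
\begin{equation}\label{eq:c4}
\sum_i\|P_{X_i}-P\|^2\le\frac{\varepsilon n}{2\eta}.
\end{equation}

\subsection{The case $\Delta>2^{-50b}$}

Take $\eta=\Delta/(2b)$. Each $f_i(\bo U)$ has a $b$-bit distribution. So~\eqref{eq:c2} gives $\|P_{X_i}-P\|\ge\Delta-\eta b=\Delta/2$ for every $i$. By~\eqref{eq:c4},
\[
\varepsilon\ge\frac{\Delta^3}{4b}\ge2^{-152b}.
\]
Letting $\varepsilon$ decrease to $\rho(b)$ settles this case.

\subsection{The case $\Delta\le2^{-50b}$}

Suppose that $\rho(b)<\Delta^2/100$, and take
\[
\varepsilon=\frac{\Delta^2}{100},\qquad\beta=2^{-2b},\qquad\eta=\frac{\beta^2}{16b}.
\]
We show that, on the input $\bo U$, almost all decoders output pairwise independent samples of $Q$. It is then too unlikely that their outputs resemble $P$.

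Call a free position \emph{heavy} if it is read by more than $d_0:=8b/(\eta\beta^4)$ decoders. The set $\cH$ of heavy positions satisfies
\[
|\cH|\le bn/d_0=\eta\beta^4n/8 .
\]
Call a set $J$ of one or two source indices \emph{bad} if, for some value of $\bo U_\cH$, the conditional distribution of $f_J(\bo U):=(f_i(\bo U))_{i\in J}$ differs from $Q^{|J|}$.

\medskip
\noindent\textbf{Few indices meet all bad sets.}
Let $J$ be bad, and let $S$ be the set of heavy positions read by its decoders. The probabilities of $f_J(\bo U)$ given $\bo U_S$ are multiples of $\beta$, and so are those of $Q^{|J|}$. Each value of $\bo U_S$ has probability at least $\beta$. Therefore
\[
\bigl\|P_{\bo U_S,f_J(\bo U)}-P_{\bo U_S}\times Q^{|J|}\bigr\|\ge\beta^2 .
\]
By~\eqref{eq:c2}, replacing $\bo U$ by $\bo C$ moves each of these two distributions by at most $2b\eta=\beta^2/8$. Replacing $Q$ by $P$ moves the second by at most $2\Delta\le\beta^2/4$. Enlarging $S$ to $\cH$ cannot decrease the distance. So Pinsker's inequality yields
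\[
D\bigl(P_{\bo C_\cH,\bo X_J}\,\big\|\,P_{\bo C_\cH}\times P^{|J|}\bigr)\ge\beta^4/2 .
\]
Take a maximal family of pairwise disjoint bad sets, and let $\cB$ be its union. The family has at least $|\cB|/2$ members. Applying superadditivity conditionally on $\bo C_\cH$, and then~\eqref{eq:c3}, we get
\[
\frac{|\cB|}2\cdot\frac{\beta^4}2
\le D\bigl(P_{\bo C_\cH,\bo X}\,\big\|\,P_{\bo C_\cH}\times P^n\bigr)
\le D(P_{\bo X}\|P^n)+|\cH|
\le\frac{\varepsilon n}\eta+\frac{\eta\beta^4n}8 .
\]
Since $\varepsilon\le2^{-100b}\le\eta^2\beta^4/8$, it follows that $|\cB|\le\eta n$.

\medskip
\noindent\textbf{The remaining indices.}
Define
\[
\Psi(\bo c)=\sum_{i\notin\cB}\psi(f_i(\bo c)).
\]
By~\eqref{eq:c4} and the Cauchy--Schwarz inequality,
\[
\E\sum_{i\in\cB}\psi(X_i)\le|\cB|\Delta+\sqrt{|\cB|\,\frac{\varepsilon n}{2\eta}}\le(\eta\Delta+\sqrt\varepsilon)\,n .
\]
Since $\eta\le1/256$ and $\sqrt\varepsilon=\Delta/10$, the second condition in~\eqref{eq:typ} gives $\E\Psi(\bo C)\ge\frac34\Delta n$.

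Now fix any value of $\bo U_\cH$. No bad set is disjoint from $\cB$, so the terms of $\Psi(\bo U)$ have mean zero and are pairwise independent. They are functions of the free bits outside $\cH$. Each term shares such bits with at most
\[
d:=1+bd_0=1+128\,b^3\,2^{12b}\le2^{23b}
\]
terms, itself included. Let $\lambda=\Delta/4$, so that $\lambda\le1/(5d^2)$. Lemma~\ref{lem:mgf} (see Appendix) applies for each value of $\bo U_\cH$, and gives $\E e^{\lambda\Psi(\bo U)}\le e^{n\lambda^2}$. By Jensen's inequality and~\eqref{eq:c1},
\[
e^{3\Delta^2n/16}\le\E e^{\lambda\Psi(\bo C)}\le2^{\varepsilon n}\,\E e^{\lambda\Psi(\bo U)}\le2^{\varepsilon n}e^{\Delta^2n/16}.
\]
Hence $\varepsilon\ge\Delta^2/8$, contradicting $\varepsilon=\Delta^2/100$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:erg}}\label{sec:erg}

We follow~\cite{ctv26} in writing the source as a sequence of typical blocks plus a sparse vector, and in masking both summands. We make two changes: the block length stays fixed as $n$ grows, and the sparse vector is stored by Proposition~\ref{prop:store}.

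Identify $\cX$ with a subset of $\F^r$. Fix $\varepsilon>0$ and an integer $T\ge2$, and let $\delta=T^{-2}$. By the Shannon--McMillan theorem, there are $\ell\ge1/\varepsilon$ and $\cA_0\subseteq\cX^\ell$ with
\[
|\cA_0|\le2^{\ell(\bar H+\varepsilon)},\qquad\Pr\bigl((X_1,\ldots,X_\ell)\notin\cA_0\bigr)<\delta^2 .
\]
Call a window of $\ell$ consecutive symbols \emph{atypical} if it is not in $\cA_0$. Let $L=q\ell$, and let $\cA\subseteq\cX^L$ be the set of words with at most $\delta L$ atypical windows.

For a word of $\cA$, some residue class of starting positions modulo $\ell$ contains at most $\delta q$ atypical windows. The windows of this class are disjoint and cover all but at most $\ell$ positions. The word is specified by the class, the set of its atypical windows, and the contents of its windows and of the uncovered positions. Thus $|\cA|\le\ell\,2^q|\cA_0|^q\kappa^{\delta L+\ell}$. Let
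\[
\bar\cA=\{w+(v,\ldots,v):w\in\cA,\ v\in\F^r\}.
\]
We fix $q$ large enough that
\[
\frac1L\lceil\log|\bar\cA|\rceil\le\bar H+3\varepsilon+\delta\log\kappa .
\]

Arrange the source in $T$ rows of $N$ symbols, where $N$ is the largest multiple of $L$ with $TN\le n$. Store the boundedly many remaining symbols uncompressed. Let $\cS_n$ be the set of sequences in which every row has at most $\delta^2N$ atypical windows. By stationarity and the ergodic theorem, $\Pr(\bo X\in\cS_n)\to1$. Cut each row into blocks of length $L$. For $\bo x\in\cS_n$, at most $\delta N/L$ blocks per row lie outside $\cA$. Replacing them by a fixed word of $\cA$ gives a sequence $\bo u$ that differs from $\bo x$ in at most $K=\lceil\delta N\rceil$ positions per row.

The encoder draws a uniform $v\in\F^r$ and stores two sequences, with independent randomness.
\begin{itemize}
\item The sequence $(u_i+v)_i$ has all its blocks in $\bar\cA$. The encoder stores one table that lists $\bar\cA$ in uniformly random order, and the index of each block in this table. Decoder $i$ reads the index of its block and the whole column for its position in the block. The index is uniform, and the column is a uniformly random ordering of a fixed multiset, subject to having $u_i+v$ at that index. So these bits determine $u_i+v$, and their distribution depends only on $u_i+v$.
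\item The sequence $(x_i+u_i+v)_i$ belongs to $\cR_K$, with $m=0$ and $t=(v,\ldots,v)$. Proposition~\ref{prop:store} stores it in $O(rn/T)$ bits. Decoder $i$ reads $O(r)$ bits that determine $x_i+u_i+v$, and whose distribution depends only on this value.
\end{itemize}
The pair $(u_i+v,\ x_i+u_i+v)$ is uniform among the pairs with sum $x_i$. Hence the code is private on $\cS_n$. Its locality is $O(r|\bar\cA|)$, which does not depend on $n$. Its rate is at most
\[
\bar H+3\varepsilon+T^{-2}\log\kappa+O(r/T)+o(1),
\]
which is below $R$ if $\varepsilon$ is small and $T$ and $n$ are large.\hfill$\square$

\section{Concluding remarks}\label{sec:concl}

For a memoryless source, the price of local decoding is governed by how well the source distribution is approximated by dyadic ones, and privacy changes this price only by constant factors. The constants in our construction are very large, since the table of Section~\ref{sec:labels} has size doubly exponential in $1/p_*$ or more. Our encoder is also not efficient. It would be interesting to find the smallest locality at which a Bernoulli$(1/4)$ source reaches its entropy, and to decide whether the redundancy $O(n^{11/12})$ can be lowered to about $\sqrt n$. For sources with memory, Theorem~\ref{thm:erg} gives constant locality but does not determine its dependence on the gap to entropy. We do not know whether $O(\log(1/\varepsilon))$ probes suffice for the private compression of Markov sources.

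\appendix

The first lemma is the standard random construction of an unbalanced expander. We regard a map $\Gamma:[n_1]\times[8]\to[n_2]$ as a bipartite multigraph of left degree eight, and write $\Gamma(S)$ for the set of neighbors of $S\subseteq[n_1]$.

\begin{lemma}\label{lem:exp}
Let $n_1,K\ge1$ be integers and let $n_2=\lceil2^9\sqrt{n_1K}\rceil$. There is $\Gamma:[n_1]\times[8]\to[n_2]$ such that $|\Gamma(S)|>6|S|$ whenever $1\le|S|\le2K$.
\end{lemma}

\begin{proof}
Choose all values of $\Gamma$ independently and uniformly. For a set $S$ of size $j$, reveal its $8j$ edges one at a time. If $|\Gamma(S)|\le6j$, then at least $2j$ edges end at a vertex seen earlier. Each edge does so with conditional probability at most $8j/n_2$. So the probability that some set of size $j\le2K$ fails is at most
\[
\Bigl(\frac{en_1}j\Bigr)^j2^{8j}\Bigl(\frac{8j}{n_2}\Bigr)^{2j}
=\Bigl(\frac{2^{14}e\,n_1j}{n_2^2}\Bigr)^j\le\Bigl(\frac e8\Bigr)^j .
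\]
The sum of these bounds over $j\ge1$ is less than one.
\end{proof}

The second lemma uses the local expansion familiar from Stein's method.

\begin{lemma}\label{lem:mgf}
Let $Y_1,\ldots,Y_h$ be functions of subsets of a family of independent random variables. Suppose that $|Y_i|\le1$, $\E Y_i=0$, and $\E Y_iY_j=0$ for $i\ne j$. Let $\cN_i$ consist of $i$ and all $j$ whose subset meets that of $i$, and suppose that $|\cN_i|\le d$ for all $i$. Then $S=\sum_iY_i$ satisfies
\[
\E e^{\lambda S}\le e^{h\lambda^2}\qquad\text{for }0\le\lambda\le\frac1{5d^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(\lambda)=\E e^{\lambda S}$. Let $S_i$ and $S_{ij}$ be the sums of the terms indexed by $\cN_i$ and by $\cN_i\cup\cN_j$. The variable $Y_i$ has mean zero and is independent of $S-S_i$. Using $|1-e^{-u}-u|\le u^2$ for $|u|\le1$, we get
\[
\E\bigl[Y_ie^{\lambda S}\bigr]=\E\bigl[Y_i(1-e^{-\lambda S_i})e^{\lambda S}\bigr]
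\le\lambda\sum_{j\in\cN_i}\E\bigl[Y_iY_je^{\lambda S}\bigr]+\lambda^2d^2\varphi(\lambda).
\]
The term $j=i$ of the sum is at most $\varphi(\lambda)$. For $j\ne i$, the product $Y_iY_j$ has mean zero and is independent of $S-S_{ij}$. Using $|1-e^{-u}|\le2|u|$ for $|u|\le1$, we get
\[
\E\bigl[Y_iY_je^{\lambda S}\bigr]=\E\bigl[Y_iY_j(1-e^{-\lambda S_{ij}})e^{\lambda S}\bigr]\le4\lambda d\,\varphi(\lambda).
\]
Summing over $i$ gives
\[
\varphi'(\lambda)\le h(\lambda+5\lambda^2d^2)\varphi(\lambda)\le2h\lambda\,\varphi(\lambda).
\]
Integrating from $\varphi(0)=1$ proves the lemma.
\end{proof}

\end{document}
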